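\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Classical motion from counted photons:\\ Sharp thresholds and switching law for a condensate in a double-well trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, under photon counting at the total rate $\gamma$, every condensate of $N$ atoms in a dynamically unstable double well behaves classically at all times if and only if $1\ll\gamma\ll N^2/\ln N$. Throughout this window we find the limiting law of the switching between the homoclinic orbits, which is governed by a Gaussian random walk. On any finite connected lattice, the same measurement turns interacting bosons at infinite temperature into a classically moving condensate.
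\end{abstract}
\maketitle

A Bose-Einstein condensate balanced on an unstable equilibrium poses a puzzle. The nonlinear Gross-Pitaevskii (GP) equation lets it fall to one side, whereas the Schr\"odinger equation retains both alternatives. Javanainen~\cite{JAV10} found in simulations of a double well that counting scattered photons resolves the conflict. If the counts are neither too rare nor too frequent, a single run traces the classical homoclinic orbits and switches between them at random. Later work modeled the back-action as classical phase diffusion, with numerical support~\cite{JAV13,LEE14}. One would still like to know which counting rates work, for how long, and what law governs the switching.

Here we answer these questions for large atom numbers $N$, in the model of Ref.~\cite{JAV10} and without further approximations. Theorem~\ref{WINDOW} gives a necessary and sufficient condition for classical behavior, uniformly in time. Theorem~\ref{BURSTS} gives the joint law of the directions and times of any fixed number of excursions from the unstable state. Theorem~\ref{LATTICE} extends classical behavior to arbitrary connected lattices, chaotic ones included.

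The general theorems on correspondence beyond the Ehrenfest time $\sim\ln N$~\cite{HER23,PIL26} concern the state averaged over all runs. Their threshold for the diffusion would here amount to $\gamma\gg N^{2/3}$ counts per tunneling time. Our results concern single runs, and $\gamma$ may diverge arbitrarily slowly.

We start from the two-mode Hamiltonian~\cite{MIL97}
\[
H=-J(b_r^\dagger b_l+b_l^\dagger b_r)+U\sum_{a=l,r}n_a(n_a-1),
\]
with $n_a=b_a^\dagger b_a$ and $\hbar=1$. The unit of time is $1/2J$, and $\Lambda=-NU/J>1$ is fixed. Put $h=2/N$, $\hat x+i\hat y=hb_l^\dagger b_r$ and $\hat z=(n_r-n_l)/N$. Then $\hat x^2+\hat y^2+\hat z^2=1+h$ and, up to a constant,
\[
H=\hat E/h,\qquad \hat E=1-\hat x-\tfrac12\Lambda\hat z^2 .
\]
With $\dot A=i[H,A]$ and braces for anticommutators,
\begin{equation}
\dot{\hat x}=-\tfrac\Lambda2\{\hat y,\hat z\},\quad
\dot{\hat y}=-\hat z+\tfrac\Lambda2\{\hat x,\hat z\},\quad
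\dot{\hat z}=\hat y .
\label{EOM}
\end{equation}

Dropping the hats gives the GP flow $\Phi_t$ on the Bloch sphere of one-atom states, where $x+iy=\sqrt{1-z^2}\,e^{i\varphi}$. We write $Xf$ for the derivative of $f$ along the flow, and call the points $z=\pm1$ the poles. The points $P_\pm=(\pm1,0,0)$ are stationary, and $P_+$ is unstable with the exponent $\lambda=\sqrt{\Lambda-1}$. Its homoclinic orbits have $E=0$. They consist of the points $p(\alpha)$, with real $\alpha\ne0$, such that
\[
z(p(\alpha))=\frac{4\lambda}{\Lambda}\frac{\alpha}{1+\alpha^2},\qquad
\Phi_sp(\alpha)=p(\alpha e^{\lambda s}).
\]

The preparation of Ref.~\cite{JAV10} starts from the ground state for the opposite sign of $U$. We call this the quench state $\psi$. Let $\cN=(1-\hat x)/h$ count the atoms in the antisymmetric orbital. Throughout, $C$ and $c$ denote positive constants independent of $N$.

\begin{lemma}\label{QUENCH}
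The state $\psi$ is symmetric under exchange of the wells, and $\|\cN\psi\|\le C$. The law of $(\hat y+\lambda\hat z)/\sqrt h$ in $\psi$ tends to a centered Gaussian of variance $\Lambda/\sqrt{1+\Lambda}$.
\end{lemma}

\begin{proof}
The state is the ground state of $\cN+\Lambda\hat z^2/2h$. It is unique and symmetric by the Perron-Frobenius theorem. The trial state with $\cN=0$ gives $\langle\cN\rangle\le E_0\le\Lambda/4$ for its energy $E_0$. Pair the eigenvalue equation with $\cN\psi$, and use
\begin{equation}
\{A,B^2\}=2BAB+[B,[B,A]]
\label{IMS}
\end{equation}
together with $[\hat z,[\hat z,\cN]]=-h\hat x$. This gives $\langle\cN^2\rangle\le E_0^2+\Lambda/4$.

In the eigenbasis of $\cN$, the operators $\hat z/\sqrt h$ and $\hat y/\sqrt h$ are tridiagonal, with off-diagonal entries of modulus $\sqrt{(m+1)(1-m/N)/2}$. They converge in the strong resolvent sense to an oscillator position $\mathsf q$ and momentum $\mathsf p$. The moment bound makes the states precompact in the energy norm. By the variational principle, every limit is the ground state of $\mathsf p^2+(1+\Lambda)\mathsf q^2$, in which $\mathsf p+\lambda\mathsf q$ has the stated law.
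\end{proof}

Each atom produces counts at the rate $\Gamma$ on the detector assigned to its well. In our units the jump operators are
\[
L_a=\sqrt{\gamma n_a/N},\qquad \gamma=N\Gamma/2J,
\]
and we abbreviate $\sigma=\sqrt\gamma/N$. Let $\rho_t$ be the state conditioned on the counts, and $\bar\rho_t=\E\rho_t$ its average over runs. Averaged observables evolve by $\cP_t=e^{t\cL}$, where
\begin{gather}
\cL A=\dot A+\cD A,\qquad \cD A=-\tfrac12\sum_a[L_a,[L_a,A]],\nonumber\\
\cL(AB)=(\cL A)B+A\cL B-\sum_a[L_a,A][L_a,B].
\label{LEIB}
\end{gather}
The map $\cP_t$ contracts both the operator norm and the trace norm.

Let $D(\rho,\phi)$ be the mean fraction of atoms outside the orbital $\phi$. A sequence of states is a condensate if $\min_\phi D\to0$. Let $\phi_t$ minimize $D(\rho_t,\phi)$, fix any duration $s_0>0$, and define
\[
\Delta_N(t)=\sup_{0\le s\le s_0}\E\,D(\rho_{t+s},\Phi_s\phi_t).
\]
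If $\Delta_N(t)$ is small, then in a typical run nearly all atoms share one orbital at time $t$, and this orbital goes on to obey the GP equation for the duration $s_0$. This is what we mean by classical behavior.

\begin{theorem}\label{WINDOW}
One has $\sup_{t\ge0}\Delta_N(t)\to0$ for every initial condensate if and only if
\begin{equation}
\gamma\to\infty\quad\text{and}\quad \gamma N^{-2}\ln N\to0 .
\label{WIN}
\end{equation}
The first condition is necessary already for the quench state, and the second for the state with one well empty.
\end{theorem}

We first collect some tools. For a function $f$ of the one-atom state, let
\[
T_f=d_N\int f(\phi)\,|\phi^{\otimes N}\rangle\langle\phi^{\otimes N}|\,d\phi ,
\]
where $d_N$ is the dimension of the $N$-atom space and $d\phi$ is the uniform probability measure. The Husimi measure $\mu$ of a state is defined by $\int f\,d\mu=\tr\rho T_f$, and $\|T_f\|\le\sup|f|$. For smooth functions, $T_fT_g$ has an asymptotic expansion in operator norm, $\sum_jN^{-j}T_{C_j(f,g)}$. The $C_j$ are bidifferential operators, $C_0(f,g)=fg$, and the antisymmetric part of $C_1$ gives the Poisson bracket~\cite{BMS}. In particular, $T_fT_g=O(h^2)$ for disjoint supports, and $\dot T_f=T_{Xf}+O(h)$. We write $A\simeq f$ if $f$ is continuous and $\|A-T_f\|\to0$. This relation respects products and continuous functions of Hermitian operators, and $\hat x\simeq x$, $\hat y\simeq y$, $\hat z\simeq z$.

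The square roots in $L_a$ are singular at the poles. We therefore use the shifted energy $\hat K=-\hat x+\Lambda(1-\hat z^2)/2$, whose classical value $K$ vanishes there. Work in the basis $n=n_r$, and put $c_n=\sqrt{(n+1)(N-n+1)}/N$. The entries in row $n$ of the band matrices $\hat y$ and $\hat K^j$ are $O(c_n)$ and $O(c_n^j)$. A commutator with $L_a$ multiplies them by $O(\sigma/c_n)$. Hence, for $j\ge2$,
\begin{equation}
[L_a,\hat y],\ [L_a,\hat K^j]=O(\sigma),\qquad \cD\hat K^j=O(\sigma^2).
\label{BAND}
\end{equation}
Away from the poles the multiplier on the $k$th diagonal is $k\sigma\ell_a[1+O(kh)]$, with $\ell_{r,l}=\pm[2(1\pm z)]^{-1/2}$. Note that $\sum_a\ell_a^2=(1-z^2)^{-1}$. We obtain
\begin{equation}
\frac{[L_a,A]}{\sigma}\simeq i\ell_a\partial_\varphi f,\qquad
\frac{\cD A}{\sigma^2}\simeq\mathcal Gf:=\frac{\partial^2_\varphi f}{2(1-z^2)}
\label{SYMB}
\end{equation}
in two cases. The first is $A=\hat K^3$, $f=K^3$. Here the entries of the left sides are $O(c_n)$, so that they converge uniformly up to the poles. The second is $A=T_f$, with $f$ smooth and equal to one constant near both poles. After this constant is subtracted, $T_f$ is exponentially small on number states near the poles. The square roots may then be smoothed there, and the diagonals of $T_f$ decay faster than any power of $k$.

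Finally, a resolvent $R=(w-\zeta)^{-1}$ obeys
\begin{equation}
\begin{gathered}
{}[L_a,R]=-R[L_a,w]R,\\
\cD R=-R(\cD w)R-\sum_aR[L_a,w]R[L_a,w]R.
\end{gathered}
\label{RES}
\end{equation}

The next lemma shows that the back-action is negligible over bounded times. It uses the method of perturbed test functions~\cite{EK}, with a corrector that happens to be exact.

\begin{lemma}\label{EGOROV}
If $\sigma^2\ln N\to0$, then for continuous $f$, uniformly for bounded $t$,
\begin{equation}
\|\cP_tT_f-T_{f\circ\Phi_t}\|\to0 .
\label{EGO}
\end{equation}
\end{lemma}

\begin{proof}
Write $\hat y=\sum_n\hat y_n$, where $\hat y_n$ connects $n$ and $n+1$. Then $\cD\hat y_n=-\sigma^2w_n\hat y_n/h$, with
\[
w_n=(\sqrt{n+1}-\sqrt n)^2+(\sqrt{N-n}-\sqrt{N-n-1})^2 .
\]
Any diagonal operator $W$ has $\cL W=\sum_n(W_{n+1}-W_n)\hat y_n/h$. Choosing $W_{n+1}-W_n=\sigma^2w_n$ gives
\begin{equation}
\cL(\hat y+W)=\dot{\hat y},\quad
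W_n=\frac{\sigma^2}4\Big[\ln\frac{n+1}{N-n+1}+O(1)\Big].
\label{CORR}
\end{equation}

Call $f\in C^1$ admissible if there are operators $A_N\simeq f$ with $\cL A_N\simeq Xf$ and $[L_a,A_N]\to0$. By Eq.~\eqref{LEIB} the admissible functions form an algebra. By a diagonal argument, it is closed under uniform convergence of the pair $(f,Xf)$. It contains $z$, and it contains $y$ because $\|W\|\to0$. By Eq.~\eqref{BAND} it contains all polynomials in $K^3$. These are annihilated by $X$ and approximate $K$ uniformly. Thus $K$ is admissible, hence $x$, hence every $f\in C^1$.

For smooth $f$, choose such operators for $f\circ\Phi_s$ on a finite grid of times $s$, and interpolate linearly. Then $\limsup_N\sup_s\|(\partial_s-\cL)A_N(s)\|$ tends to zero with the mesh. Duhamel's formula and contractivity give Eq.~\eqref{EGO}, first for smooth $f$ and then for continuous $f$.
\end{proof}

Uniformity in time comes from a simple observation. The conditional variance of an observable is at most the mean square error of any estimate made from the counts, including an estimate that uses only the most recent ones. Errors from the distant past therefore do not accumulate. For given times $t_N$, let $\mu$ be the random Husimi measure of $\rho_{t_N}$, and let $\Pi$ be a limit point of $\E(\mu\otimes\mu)$.

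\begin{lemma}\label{READ}
Assume Eq.~\eqref{EGO}. (a) If $\gamma\to\infty$ and $t_N\ge1$, then $\Pi$ is concentrated on pairs whose GP orbits have the same populations during $[-1,0]$. (b) If every $\Pi$ is concentrated on the diagonal, then $\Delta_N(t_N)\to0$.
\end{lemma}

\begin{proof}
(a) Write $t=t_N$, and fix a well $a$ and $s\in(0,1]$. Let $\gamma Y$ be the number of counts on detector $a$ during $[t-s,t]$. Put $F(\phi)=\int_0^s|(\Phi_{-s'}\phi)_a|^2ds'$ and $\mathcal JA=L_aAL_a/\gamma$. The moment formulas of photon counting give $\E\tr\rho_t(T_F-Y)^2=\tr\bar\rho_{t-s}M$, with
\begin{align*}
M=\cP_s(T_F^2)+\int_0^s\!ds'\,\cP_{s'}\mathcal J\Big[&\gamma^{-1}-2\cP_{s-s'}T_F\\
&+2\int_0^{s-s'}\!\!ds''\,\cP_{s''}\mathcal J1\Big].
\end{align*}
Since $\mathcal JT_f\simeq|\phi_a|^2f$, Eq.~\eqref{EGO} yields
\[
M\simeq(1+0-2+1)(F\circ\Phi_s)^2=0 .
\]
Hence the mean variance of $F$ under $\mu$ tends to zero, and $F(\phi)=F(\phi')$ for $\Pi$-almost all pairs. Now let $s$ run through the rationals.

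(b) Put $\mathsf d(\phi,\phi')=1-|\langle\phi|\phi'\rangle|^2$, so that $D(\rho_t,\phi)=\int\mathsf d(\phi,\cdot)\,d\mu+O(1/N)$. The functions $\mathsf d(\phi,\cdot)$ form a bounded set in a finite-dimensional space, so Eq.~\eqref{EGO} applies to them also for a random $\phi$. The flow is Lipschitz and $\phi_t$ is a minimizer. Therefore
\begin{align*}
\Delta_N(t)&\le C\,\E D(\rho_t,\phi_t)+o(1)\\
&\le C\,\E\iint\mathsf d\,d\mu\,d\mu+o(1).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{WINDOW}, sufficiency]
Take any times $t_N$, passing to subsequences as needed. If $t_N\le1$, the Husimi measure of $\bar\rho_{t_N}$ concentrates at a point by Lemma~\ref{EGOROV}, and $\Pi$ is diagonal. Let then $t_N\ge1$. Since $\dot z=y$ and $\ddot z=(\Lambda x-1)z$, the history of $z$ determines the state unless it vanishes identically. The only ambiguous pair is thus $\{P_+,P_-\}$. It suffices to show that the limiting Husimi measure $\bar\mu$ of $\bar\rho_{t_N}$, which is the marginal of $\Pi$, cannot have atoms at both points.

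If $\sigma^2t_N\to0$, the means of $\hat K^3$ and $\hat K^6$ change by $o(1)$, according to Eq.~\eqref{BAND}. Then $K$ is constant under $\bar\mu$, while $K(P_+)\ne K(P_-)$.

If instead $\sigma^2t_N\ge c$, we show that $P_-$ carries no atom. The function $I=K(P_-)^3-K^3\ge0$ vanishes only at $P_-$, where it has a nondegenerate minimum and $\mathcal GI=3K(P_-)^2/2>0$. Hence, for some $b>0$,
\[
\mathcal GI\ge b-CI,\qquad (\partial_\varphi I)^2/(1-z^2)\le CI .
\]
Let $G_\epsilon=\epsilon/(\epsilon+I)$ with $0<\epsilon\le1$, so that $\partial_\epsilon G_\epsilon=G_\epsilon(1-G_\epsilon)/\epsilon$. With $k=b+2C$ we find
\begin{align*}
\mathcal GG_\epsilon&\le-\frac{\epsilon(b-CI)}{(\epsilon+I)^2}+\frac{C\epsilon I}{(\epsilon+I)^3}\\
&\le-\frac b\epsilon G_\epsilon+k\,\partial_\epsilon G_\epsilon .
\end{align*}
The same function $\hat G_\epsilon$ of $\hat K$ commutes with $H$. By Eqs.~\eqref{SYMB} and~\eqref{RES}, $\sigma^{-2}\cL\hat G_\epsilon\simeq\mathcal GG_\epsilon$, uniformly for $\epsilon$ bounded away from zero.

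Let $\epsilon$ decrease at the rate $k\sigma^2$ from $\epsilon_2=\min(1,kc)$, reaching a fixed $\epsilon_1$ at the time $t_N$. This takes a time $O(\sigma^{-2})$, during which the derivative of $\epsilon^{-b/k}\tr\bar\rho_t\hat G_\epsilon$ is at most $o(\sigma^2)$. Thus $\bar\mu(\{P_-\})\le(\epsilon_1/\epsilon_2)^{b/k}$, and $\epsilon_1$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{WINDOW}, necessity]
Start with all atoms on the right, and suppose $\Delta_N(0)\to0$. In the limit, the means of $\hat y$ and $\dot{\hat y}$ then follow the GP orbit from the pole. Equation~\eqref{CORR}, which holds for every $\gamma$, shows that the mean of $W$ changes by $o(1)$ up to the time $s_0$. Initially this mean is $[1/4+o(1)]\sigma^2\ln N$. At a small fixed time the orbit has $|z|<1$, and the mean is $o(\sigma^2\ln N)$. Hence $\sigma^2\ln N\to0$.

Next let $\gamma$ be bounded along a subsequence, and start from the quench state. We first study the unmonitored state $\psi_t=e^{-iHt}\psi$. Put $\hat u=\lambda\hat z+\hat y$, $\hat v=\lambda\hat z-\hat y$, $r=\sqrt h\,e^{\lambda t}$, and
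\begin{align*}
Q&=(1-\hat x)^2+\hat y^2+\lambda^2\hat z^2\\
&=h+2(1-\hat x)+(\Lambda-2)\hat z^2 .
\end{align*}
Equation~\eqref{EOM} gives
\[
\dot Q=2\lambda^2\{\hat y,\hat z\}=2\lambda[Q-(1-\hat x)^2-\hat v^2].
\]
Since $Q\ge0$, Eq.~\eqref{IMS} implies $\{Q,\dot Q\}\le4\lambda Q^2+Ch^2$. By Lemma~\ref{QUENCH} and the matrix elements in its proof, $\|Q\psi\|$ and $\|\hat E\psi\|$ are $O(h)$. Hence $\|Q\psi_t\|\le Cr^2$. The identity $\Lambda Q+2(\Lambda-2)\hat E=4\lambda^2h\cN+\Lambda h$ now yields
\[
\|h\cN\psi_t\|+\|\hat u^2\psi_t\|\le Cr^2,\qquad \|\hat z\psi_t\|\le Cr .
\]
Integrating $\dot{\hat u}=\lambda\hat u-\frac\Lambda2\{h\cN,\hat z\}$ gives $\|\hat u\psi_t\|\ge cr-Cr^2$. By the Paley-Zygmund inequality and symmetry, there is a $c_1>0$ such that, for every small fixed $r$, each of the events $\pm\hat u>c_1r$ has probability at least $c_1$ in $\psi_t$.

The count times $s_j$ form a Poisson process of rate $\gamma$, whatever the state. Given these times, a count is the isometry $\psi'\mapsto\sum_a\sqrt{n_a/N}\,\psi'\otimes|a\rangle$. Its output differs from $\psi'\otimes(|l\rangle+|r\rangle)/\sqrt2$ by at most $\|\hat z\psi'\|$. Telescoping over the counts gives
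\[
\E\big[1-\langle\psi_t|\rho_t|\psi_t\rangle\big]\le\E\sum_{s_j\le t}\|\hat z\psi_{s_j}\|\le C\gamma r .
\]
Fix $r$ so small that, in at least half of the runs, $\rho_t$ assigns probability at least $c_1/2$ to each of the two events. The variance of $\hat u$ in these runs is bounded away from zero. It is also at most $C[D(\rho_t,\phi_t)+h]$, so $\Delta_N(t)\not\to0$.
\end{proof}

The logarithm in Eq.~\eqref{WIN} may be read as a Zeno effect. The detector resolves the first few atoms that enter an empty well especially well, and thereby holds them back.

We turn to the switching between the homoclinic orbits. For $\Lambda\ne2$ these orbits avoid the poles. Define $\beta=8\lambda^2/\Lambda$ and
\begin{gather*}
\Theta=2\lambda-|2-\Lambda|\arctan\frac{2\lambda}{|2-\Lambda|},\\
\epsilon_0^2=\frac{h\Lambda}{\sqrt{1+\Lambda}}+\frac{\sigma^2}{2\lambda},\qquad
\tau=\frac1\lambda\ln\frac{\beta^2}{2\sigma\sqrt\Theta},\\
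t_0=0,\qquad t_k=\frac1\lambda\ln\frac\beta{\epsilon_0}+(k-1)\tau\quad(k\ge1).
\end{gather*}
Here $\Theta=\int\sin^2\varphi\,dt$ along one homoclinic orbit, as the substitution of $\tanh\lambda t$ shows. Let $\mathbf m(t)$ be the expectation value of $(\hat x,\hat y,\hat z)$ in $\rho_t$.

\begin{theorem}\label{BURSTS}
Assume Eq.~\eqref{WIN} and $\Lambda\ne2$, and start from the quench state. Let $\xi_0,\xi_1,\dots$ be independent standard normal variables, and $S_j=\xi_1+\dots+\xi_j$. Then, jointly in distribution for finitely many $k\ge1$ and real $s$,
\begin{equation}
\mathbf m(t_k+s)\to p(\alpha_ke^{\lambda s}),\quad
\alpha_k=\xi_0S_1S_2\cdots S_{k-1}.
\label{LAW}
\end{equation}
There are no excursions in between: for each $k\ge0$, the supremum of $|\mathbf m-P_+|$ over $[t_k+s,t_{k+1}-s]$ tends to zero in probability as $N\to\infty$ and then $s\to\infty$.
\end{theorem}

Thus the condensate repeats its previous choice of well if $S_k>0$, and changes sides if $S_k<0$. The corresponding peaks of $|z|$ are separated by the time $\tau-\lambda^{-1}\ln|S_k|$. For a random walk with continuous symmetric steps, Sparre Andersen's theorem gives the law of the number of positive partial sums~\cite{FEL}. Consequently, the limiting probability of exactly $j$ changes of side within the first $m+1$ excursions is
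\begin{equation}
4^{-m}\binom{2j}{j}\binom{2m-2j}{m-j},
\label{ARCSINE}
\end{equation}
whatever the interaction strength and the counting rate. The first three excursions go to the same well with probability $3/8$, against $1/4$ for coin tossing. Uninterrupted self-trapping and uninterrupted alternation each have a probability that decays only as $(\pi m)^{-1/2}$.

For the middle data set of Ref.~\cite{JAV10}, with $N=10^4$, $\Lambda=1.5$ and $N\Gamma/J=100$, our $\tau$ equals about $6/J$, or 600 counts. That paper quotes roughly 500 counts per oscillation.

The mechanism is that of a classical separatrix map~\cite{CHI79} driven by noise~\cite{NOISE}. Each loop kicks the energy, and the energy decides the next passage by $P_+$. The task is to justify this picture when the kicks exceed the quantum scale $h$ only by the slowly diverging factor $\sqrt\gamma$.

\begin{proof}[Proof of Theorem~\ref{BURSTS}]
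Note that $h\ll\sigma\ll1$. Near $P_+$ we use the coordinates
\[
u,v=\frac1\beta\sqrt{\frac2{1+x}}\,\Big(z\sqrt{\tfrac\Lambda2(1+x)-1}\pm y\Big).
\]
They satisfy $uv=-2E/\beta^2$. At $p(\alpha)$ we have $v=0$ and $u\sim\alpha$ as $\alpha\to0$, while $u=0$ and $v\sim1/\alpha$ as $|\alpha|\to\infty$. Fix a small coordinate box, and extend $u$ and $v$ from it to smooth functions that vanish near the poles. Let $\chi$ be smooth and supported inside the box, with $0\le\chi\le1$ and $\chi=1$ near $P_+$. Let $g$ be a smooth function of $E$ that equals $uv$ in the box and is constant near the energy of the poles. Put $\eta=e^{-\lambda\tau}$, a fixed multiple of $\sigma$, and define the rescaled energy $\hat e=T_g/\eta$. Angular brackets refer to a sequence of solutions of the averaged master equation, and $\zeta,\zeta'$ are fixed nonreal numbers.

\emph{Step 1: limit laws.} The resolvents of $w=T_f/\eta$, for real smooth $f$, commute with each smooth $T_{f'}$ up to $O(h/\eta)\to0$. Along a subsequence, the numbers $\langle T_{f'}G(w)\rangle$ therefore define a joint limit law of the classical point and of $w\in\mathbb R\cup\{\infty\}$.

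Suppose that $f_1=\kappa f$ on an open set, with $\kappa$ smooth, real and nonzero. On that set the limit law for $w_1=T_{f_1}/\eta$ is then obtained by putting $w_1=\kappa w$. Indeed, for smooth $f'$ supported there,
\[
(w_1-\zeta)T_{f'}=T_{\kappa f'}w-\zeta T_{f'}+O(h/\eta).
\]
Multiply on the left by $(w_1-\zeta)^{-1}$ and on the right by $(w-i)^{-1}$. Then divide by $(\kappa w-\zeta)/(w-i)$, which is continuous and nonzero over the support of $f'$, also at $w=\infty$. This identifies $(w_1-\zeta)^{-1}T_{f'}$ with $f'/(\kappa w-\zeta)$ in the limit.

\emph{Step 2: bounded times.} We have $\dot{\hat e}=O(h/\sigma)$ and $\cD\hat e=O(\sigma)$. By Eq.~\eqref{SYMB}, $[L_a,\hat e]$ is bounded and asymptotically commutes with $\exp(ik\hat e)$. Moreover $-\sum_a[L_a,\hat e]^2\simeq q$, where $q$ is smooth and equals $\sin^2\varphi/\Theta$ on $E=0$. Apply Duhamel's formula to the commutators with $\exp(ik\hat e)$. With $A_N\simeq f$ as in Lemma~\ref{EGOROV}, this gives
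\[
\cL[A_N\exp(ik\hat e)]=T_{Xf-k^2qf/2}\exp(ik\hat e)+o(1).
\]
Integrate in time as in that lemma, and then over $k$ against a Schwartz function. It follows that, in the limit law, the point moves with $\Phi_t$ and a finite $e$ receives a centered Gaussian increment of variance $\int_0^tq\circ\Phi_s\,ds$. Let $\theta(\alpha)$ be the variance accumulated along a homoclinic orbit up to $p(\alpha)$. It grows from 0 to 1 as $|\alpha|$ grows from 0 to $\infty$.

\emph{Step 3: passage by $P_+$.} For $t_k\le t\le t_{k+1}$ put $\epsilon=e^{\lambda(t-t_{k+1})}$ and $\delta=\eta/\epsilon$. Both are bounded, also for $k=0$. Define
\begin{gather*}
R=(T_u/\epsilon-\zeta)^{-1},\qquad R'=(T_v/\delta-\zeta')^{-1},\\
B_t=T_\chi RR'T_\chi .
\end{gather*}
We claim that
\begin{equation}
\|(\partial_t+\cL)B_t\|\le C(\epsilon+\delta).
\label{PASS}
\end{equation}
Observe that $h/\epsilon\le\sigma/\epsilon\le C\delta$ and $h/\delta\le\sigma/\delta\le C\epsilon$. By Eqs.~\eqref{LEIB}, \eqref{SYMB} and~\eqref{RES}, $\|\cD B_t\|\le C(\sigma/\epsilon+\sigma/\delta)^2$, which is small enough.

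For the Hamiltonian part put $\tilde E=-\beta^2uv/2$. The supports of $\tilde E-E$ and $\chi$ are disjoint. Replacing $H$ by $\tilde H=H+T_{\tilde E-E}/h$ therefore changes $i[H,B_t]$ by $O(h)$. The flow of $\tilde E$ satisfies $\dot u=\kappa u$ and $\dot v=-\kappa v$ on the whole sphere, with a smooth $\kappa$ such that $\kappa(P_+)=\lambda$. Hence
\[
\partial_tR+i[\tilde H,R]=-R\,T_{\kappa-\lambda}(1+\zeta R)+O(h/\epsilon),
\]
and similarly for $R'$ with the opposite sign. Also $i[\tilde H,T_\chi]=T_{X\chi}+O(h)$. Every remaining term is thus a product of bounded factors that include $R$, $R'$, $T_\chi$, and some $T_f$ with $f(P_+)=0$. Moving Toeplitz factors past resolvents costs $O(h/\epsilon+h/\delta)$. Write $f\chi=f_1u+f_2v$ with smooth $f_1,f_2$. The bounds $\|T_uR\|\le C\epsilon$ and $\|T_vR'\|\le C\delta$ then prove Eq.~\eqref{PASS}.

Fix a small $r$ and let $s_r=\lambda^{-1}\ln(1/r)$. By Eq.~\eqref{PASS}, $\langle B_t\rangle$ changes by only $O(r)$ between $t_k+s_r$ and $t_{k+1}-s_r$, although the length of this interval diverges.

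\emph{Step 4: exit from $P_+$.} Suppose that, as $N\to\infty$ and then $r\to0$,
\begin{equation}
\langle B_{t_k+s_r}\rangle\to\E\,(\cU-\zeta)^{-1}(\cV-\zeta')^{-1}
\label{ENTRY}
\end{equation}
for all $\zeta,\zeta'$, with real random variables $\cU\ne0$ and $\cV$. By Step~3 the same holds at $t_{k+1}-s_r$. At that time $\epsilon=r$, so that $R\simeq(u/r-\zeta)^{-1}$. Products of resolvent functions span a dense subspace of $C_0(\mathbb R^2)$. The limit law of $(u/r,T_v/\delta)$, weighted by $\chi^2$, therefore tends weakly to the law of $(\cU,\cV)$ as $r\to0$.

With probability tending to one, the point thus lies in the box, $u\ne0$, and $T_v/\delta$ is finite. Finiteness forces $v=0$, since $\|T_vR'\|\to0$. By Step~1, $e$ is the product of the two variables. So the point is $p(\alpha)$, and $(\alpha/r,e)$ tends in law to $(\cU,\cU\cV)$. Apply Step~2 for the remaining time $s_r$ and let $r\to0$. The limit law at $t_{k+1}$ is then given by
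\begin{equation}
\alpha_{k+1}=\cU,\qquad e_{k+1}=\cU\cV+\sqrt{\theta(\cU)}\,\xi'_{k+1},
\label{EXIT}
\end{equation}
with a new independent standard normal variable $\xi'_{k+1}$.

\emph{Step 5: the first excursion.} Let $k=0$, so that $\epsilon=\epsilon_0e^{\lambda t}/\beta$. Take a subsequence with $\sigma^2/2\lambda\epsilon_0^2\to\nu\in[0,1]$. The function $f=\beta u-y-\lambda z$ vanishes to second order at $P_+$, whence
\[
\|T_f\psi\|^2\le C\langle\psi|T_{(1-x)^2}|\psi\rangle\le Ch^2\|(\cN+1)\psi\|^2 .
\]
By Lemma~\ref{QUENCH}, $T_u/\epsilon$ is initially a centered Gaussian of variance $1-\nu$ in the limit. Likewise $\|T_v\psi\|/\delta\le C\sqrt h\,\epsilon_0/\sigma\to0$.

For bounded times the state remains concentrated at $P_+$, by Lemma~\ref{EGOROV}. Repeat the computation of Step~3 for $T_\chi RT_\chi$. The terms containing a $T_f$ with $f(P_+)=0$ have vanishing mean, and only the last term of Eq.~\eqref{RES} survives. Since $\partial_\varphi u=1/\beta$ at $P_+$, that term contributes $(\sigma/\beta\epsilon)^2\langle R^3\rangle+o(1)$. Any limit $m_t(\zeta)$ of $\langle R\rangle$ is thus a bounded solution, on each horizontal line, of the heat equation
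\[
\partial_tm_t=\lambda\nu e^{-2\lambda t}\partial_\zeta^2m_t .
\]
At the time $s_r$, $T_u/\epsilon$ is therefore a centered Gaussian of variance $1-\nu r^2$. For $R'$ the diffusion term vanishes, because $\sigma/\delta\to0$, so $T_v/\delta$ remains zero. Equation~\eqref{ENTRY} follows with $(\cU,\cV)=(\xi_0,0)$.

\emph{Step 6: iteration.} Suppose that the limit law at $t_k$, $k\ge1$, is that of $(p(\alpha_k),e_k)$ with $e_k$ finite. By Step~2 the point at $t_k+s_r$ is $p(\alpha_k/r)$, and as $r\to0$ the energy tends to
\[
S_k=e_k+\sqrt{1-\theta(\alpha_k)}\,\xi''_k ,
\]
with another independent standard normal variable $\xi_k''$. At this time $\delta=r$ and $v/r\to1/\alpha_k$. Step~1 then gives Eq.~\eqref{ENTRY} with $(\cU,\cV)=(\alpha_kS_k,1/\alpha_k)$. By Eq.~\eqref{EXIT}, $\alpha_{k+1}=\alpha_kS_k$. With $S_0=0$, the increment
\[
S_k-S_{k-1}=\sqrt{\theta(\alpha_k)}\,\xi_k'+\sqrt{1-\theta(\alpha_k)}\,\xi''_k
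\]
is standard normal given $\alpha_1,\dots,\alpha_k$. This Markov chain therefore has the law in Eq.~\eqref{LAW}.

To identify the chain with a single run, take bounded continuous functions $f_j\ge0$. The weighted state $\E[\rho_t\prod_{j\le k}f_j(\mathbf m(t_j))]$ solves the master equation for $t\ge t_k$. By Theorem~\ref{WINDOW},
\[
\E\tr\rho_t[T_{f_j}-f_j(\mathbf m(t))]^2\to0
\]
uniformly in $t$. By the Cauchy-Schwarz inequality, inserting the weight at $t_j$ simply multiplies the limit law by $f_j(p(\alpha_j))$. Induction proves Eq.~\eqref{LAW} for $s=0$, and Theorem~\ref{WINDOW} extends it to all $s$.

Finally, take $\zeta=\zeta'$ imaginary. By Eq.~\eqref{PASS}, the nonnegative process $1-\operatorname{Re}\zeta^2\tr\rho_tB_t$ differs from a martingale by $O(r)$ on $[t_k+s_r,t_{k+1}-s_r]$. By Eq.~\eqref{ENTRY}, its initial mean is small if we first take $|\zeta|$ large and then $r$ small. Doob's inequality shows that, with high probability, $\tr\rho_tT_\chi^2$ stays close to one throughout the interval. The support of $\chi$ can be made arbitrarily small, which proves the last assertion.
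\end{proof}

The emergence of classical motion does not depend on having two wells, or on starting from a condensate. Consider a fixed number $M$ of sites, the same jump operators $L_a$, and
\[
H=\sum_{a,b}J_{ab}b_a^\dagger b_b+\frac{\Lambda'}{2N}\sum_an_a(n_a-1).
\]
Here $J$ is any Hermitian matrix whose nonzero off-diagonal entries form a connected graph, and $\Lambda'\ne0$. The GP equation is $i\dot\phi_a=(J\phi)_a+\Lambda'|\phi_a|^2\phi_a$, and $\Delta_N$ is defined as before.

\begin{theorem}\label{LATTICE}
Let $\gamma\to\infty$ and $\gamma/N^2\to0$. If $\bar\rho_0\le C/d_N$, as at infinite temperature, then $\sup_{t\ge1}\Delta_N(t)\to0$. For arbitrary initial states, $\limsup_{t\to\infty}\Delta_N(t)\to0$ as $N\to\infty$.
\end{theorem}

We need to know that the populations determine the state. For the linear equation on a connected graph, Jaming and Mayeli proved this for almost every on-site potential, using distinct level spacings~\cite{JAM26}. With interactions, it holds for every potential and almost every state. Our starting point, that equal densities produce the same nonlinear potential, is also used in Ref.~\cite{PIN26}.

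\begin{lemma}\label{PHASE}
For almost every $\phi$, the populations along its GP orbit during any time interval determine $\phi$ among all states, up to a global phase.
\end{lemma}

\begin{proof}
The projector $\varrho=|\phi\rangle\langle\phi|$ obeys $i\dot\varrho=[J+\Lambda'\diag\varrho,\varrho]$. Its difference $Y$ from another solution with the same populations satisfies
\begin{equation}
i\dot Y=[J+\Lambda'\diag\varrho,Y],\qquad \diag Y\equiv0 .
\label{OBS}
\end{equation}
Call $\varrho(0)$ observable if Eq.~\eqref{OBS} forces $Y=0$. The derivatives of $\diag Y$ at $t=0$ are linear in $Y(0)$, with coefficients polynomial in $\varrho(0)$. Observability means that some $M^2\times M^2$ minor of this linear system is nonzero. A nonzero real-analytic function vanishes only on a null set. Moreover, a polynomial that vanishes on all projectors $|\phi\rangle\langle\phi|$ vanishes on all complex matrices of rank one and trace one. It thus suffices to find one observable matrix of the latter kind.

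Choose real $\omega_a$ with $\sum_a\omega_a=0$, such that the differences $\omega_a-\omega_b$, $a\ne b$, are distinct and nonzero. Put $\varrho_{ab}(0)=\omega_a/\Lambda'\epsilon+1/M$. In the time variable $t/\epsilon$, the matrix $\tilde\varrho=\Lambda'\epsilon\varrho$ obeys $i\dot{\tilde\varrho}=[\epsilon J+\diag\tilde\varrho,\tilde\varrho]$. Hence $\tilde\varrho_{aa}\to\omega_a$ on bounded intervals as $\epsilon\to0$. Let $|ab|$ denote the graph distance, and put $Z_{ab}=\epsilon^{|ab|}Y_{ab}$. The coefficients of the equation for $Z$ converge to those of
\[
i\dot Z_{ab}=(\omega_a-\omega_b)Z_{ab}+\!\!\sum_{c:|cb|>|ab|}\!\!J_{ac}Z_{cb}-\!\!\sum_{c:|ac|>|ab|}\!\!Z_{ac}J_{cb}.
\]

Suppose that observability fails along a sequence $\epsilon\to0$. Normalizing $Z(0)$, we obtain a nonzero solution of the limiting equation with zero diagonal. Such solutions form an invariant subspace, which contains an eigenvector $Z$. Take $Z_{ab}\ne0$ with $m=|ab|\ge1$ maximal. The eigenvalue is then $\omega_a-\omega_b$, which singles out the pair $(a,b)$. The other entries follow recursively. Each step moves one index along an edge and lowers the distance by one. To reach $(b,b)$, all $m$ steps must move the first index, so
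\[
Z_{bb}=Z_{ab}\sum_{a=c_0,c_1,\dots,c_m=b}\ \prod_{j=1}^m\frac{J_{c_jc_{j-1}}}{\omega_a-\omega_{c_j}},
\]
summed over shortest paths. Different shortest paths have different vertex sets, and give different monomials in the variables $1/(\omega_a-\omega_c)$. For generic $\omega$ all these sums are nonzero. This contradicts $Z_{bb}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LATTICE}]
We use the norm $\|A\|_1=\tr|A|/d_N$. As before, $A=b_a^\dagger b_b/N$ has $\|[L_c,A]\|\le C\sigma$. The operator $\cD A$ has at most one nonzero entry per column, bounded by
\[
C\sigma^2\big[\sqrt{N/(n_a+1)}+\sqrt{N/(n_b+1)}\big].
\]
A given value of $n_a$ occurs in at most a fraction $M/N$ of the number states. Hence $\|\cD A\|_1\le C\sigma^2$. By Eq.~\eqref{LEIB} the same holds for every polynomial in such operators. Polynomials are dense in $C^1$, so the last paragraph of the proof of Lemma~\ref{EGOROV} gives Eq.~\eqref{EGO} in the norm $\|\cdot\|_1$.

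The bound $\bar\rho_t\le C/d_N$ is preserved in time. It implies $\E|\tr\rho_tA|\le C\|A\|_1$ for Hermitian $A$. Since $\cP_t$ and $\mathcal J$ contract $\|\cdot\|_1$, the proof of Lemma~\ref{READ} goes through. The marginals of $\Pi$ have bounded densities, so Lemma~\ref{PHASE} puts $\Pi$ on the diagonal. This proves the first assertion.

At fixed $N$, an eigenoperator of $\cL$ whose eigenvalue has zero real part commutes with all $n_a$, and is therefore diagonal. Its commutator with $H$ has zero diagonal, so the eigenvalue and the commutator both vanish. By connectivity the eigenoperator is a multiple of the identity. Thus $\bar\rho_t\to1/d_N$, and the argument above applies from a time at which $\bar\rho_t\le2/d_N$.
\end{proof}

The idea of a window of measurement strengths for classical motion is due to Bhattacharya, Habib and Jacobs~\cite{BHA00}, who worked within a Gaussian approximation. Monitored double wells and collective spins have since been studied numerically and with semiclassical closures~\cite{JAV13,HIL12,SEMI}. In particular, the phase diffusion and the criterion of a few counts per oscillation appear in Ref.~\cite{JAV13}. Rigorous semiclassical limits of measurement records were obtained in Ref.~\cite{BEN22}, and for times limited by the Ehrenfest scale in Ref.~\cite{BOR22}. The diffusion threshold $\hbar^{4/3}$ of Refs.~\cite{HER23,PIL26} is optimal for general Lindblad equations~\cite{HER25}. Our results do not conflict with this. Theorems~\ref{WINDOW} and~\ref{LATTICE} concern bounded stretches of a run, however late they occur, and Theorem~\ref{BURSTS} shows that in this particular system any diffusion much stronger than $\hbar^2$ suffices for classical statistics over many Ehrenfest times.

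All three theorems remain valid for detectors of any fixed nonzero efficiency. The averaged evolution is unchanged, and one only has to rescale $Y$ in Lemma~\ref{READ}. On the other hand, we have not obtained rates of convergence in $N$. Theorem~\ref{BURSTS} treats a fixed number of excursions and omits $\Lambda=2$, and we do not claim that the window in Theorem~\ref{LATTICE} is necessary.

In summary, photon counting makes every double-well condensate classical at all times precisely when $1\ll\gamma\ll N^2/\ln N$, and on any connected lattice it creates a condensate out of the infinite-temperature state. The back-action vanishes from the motion over any bounded time, yet it decides the sequence of wells that an unstable condensate visits. Equation~\eqref{ARCSINE} is a parameter-free prediction for that sequence.

\begin{thebibliography}{99}
\bibitem{JAV10} J. Javanainen, Phys. Rev. A \textbf{81}, 051602(R) (2010); arXiv:1005.1061.
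\bibitem{JAV13} J. Javanainen and J. Ruostekoski, New J. Phys. \textbf{15}, 013005 (2013); arXiv:1104.0820.
\bibitem{LEE14} M. D. Lee and J. Ruostekoski, Phys. Rev. A \textbf{90}, 023628 (2014); arXiv:1407.8090.
\bibitem{HER23} F. Hern\'andez, D. Ranard, and C. J. Riedel, arXiv:2306.13717 and arXiv:2307.05326.
\bibitem{PIL26} S. Pilatowsky-Cameo, J. Cotler, D. Ranard, and C. J. Riedel, arXiv:2609.19254.
\bibitem{MIL97} G. J. Milburn, J. Corney, E. M. Wright, and D. F. Walls, Phys. Rev. A \textbf{55}, 4318 (1997).
\bibitem{BMS} M. Bordemann, E. Meinrenken, and M. Schlichenmaier, Commun. Math. Phys. \textbf{165}, 281 (1994); M. Schlichenmaier, Adv. Math. Phys. \textbf{2010}, 927280 (2010).
\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence} (Wiley, New York, 1986).
\bibitem{FEL} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. (Wiley, New York, 1971), Chap.~XII.
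\bibitem{CHI79} B. V. Chirikov, Phys. Rep. \textbf{52}, 263 (1979).
\bibitem{NOISE} For classical noise near saddle connections, see E. Stone and P. Holmes, SIAM J. Appl. Math. \textbf{50}, 726 (1990); Y. Bakhtin, arXiv:0712.3952.
\bibitem{JAM26} P. Jaming and A. Mayeli, arXiv:2607.26705.
\bibitem{PIN26} B. Pineau, J. P. G. Ramos, and M. A. Taylor, arXiv:2609.30511.
\bibitem{BHA00} T. Bhattacharya, S. Habib, and K. Jacobs, Phys. Rev. Lett. \textbf{85}, 4852 (2000); see also arXiv:quant-ph/0211036.
\bibitem{HIL12} M. Hiller, M. Rehn, F. Petruccione, A. Buchleitner, and T. Konrad, arXiv:1206.6702.
\bibitem{SEMI} A. Santini, L. Lumia, M. Collura, and G. Giachetti, arXiv:2407.20314; Z. Li, A. Delmonte, and R. Fazio, arXiv:2506.18624.
\bibitem{BEN22} T. Benoist, M. Fraas, and J. Fr\"ohlich, arXiv:2202.09558.
\bibitem{BOR22} Y. Borns-Weil and I. Oltman, arXiv:2210.03224.
\bibitem{HER25} F. Hern\'andez, D. Ranard, and C. J. Riedel, arXiv:2512.17623.
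\end{thebibliography}

\end{document}
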